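# Provable Phase Retrieval of Interacting Bose-Einstein Condensates from Time-of-Flight Images

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that time-of-flight images can determine the 2D wavefunction of a Bose-Einstein condensate, vortices included, at every repulsive interaction strength. For the augmented time-of-flight protocol of Ziv et al., in which the trap is opened one axis at a time, we derive an exact formula for the current. It shows that the density near the second release determines every exponentially localized state. Three images suffice within any finite-dimensional space of such states. We then construct a fixed phase grating after which a single image determines every state with two derivatives and finite fourth moments. This inversion is explicit and Hölder stable, and it needs neither an in-situ image nor the value of the interaction strength.

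## 1. Introduction

A Bose-Einstein condensate (BEC) is described by one complex wavefunction. Its phase carries the superflow and the charges of the vortices, but absorption imaging records only the density. One may hope to compute the phase from the way the density spreads in time-of-flight (TOF), as is done with diffraction patterns in optics. Two obstacles stand in the way. The expansion is nonlinear, and opposite vortices can expand into identical clouds.

Martin and Allen [1] adapted iterative phase retrieval to the Gross-Pitaevskii equation (GPE). Ziv et al. [2] addressed the vortex ambiguity with an *augmented TOF* measurement, which releases the two axes at different times. They recovered vortex arrays and random phases numerically from an in-situ image and an augmented TOF image. Their analytic result concerns the charges $\pm1$ without interactions. This leaves a basic question: **Do density images determine a general interacting condensate, and how few images are enough?**

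In one dimension, Jaming [3] proved that the density at all times determines a free wavefunction. Pineau, Ramos and Taylor [4] recently extended this to a wide class of potentials and to the cubic equation. They also showed that the statement fails in two dimensions, their example being a pair of opposite vortices.

In linear optics, the continuity equation gives the divergence of the current [5], and cylindrical lenses give its separate components [6]. Three masked Fourier magnitudes determine any function in $L^2(\mathbb R)$ [7]. Single-image results are known for discrete objects behind a mask, under constraints or priors [8,9], and for compactly supported objects superposed on a known reference wave [10]. All of these rest on linear propagation.

In experiments, the phase of a BEC has been imaged by interfering displaced copies of the cloud [11]. Full 2D velocity fields have recently been measured by Raman-Bragg interferometry [12] and, with the interactions first tuned to zero, by velocity-selective scattering [13].

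Here, we prove three uniqueness theorems for the 2D GPE, with no smallness assumption on the interaction. Theorem 1 shows that the augmented TOF removes every ambiguity among exponentially localized states, which restores in two dimensions the kind of uniqueness found in one dimension in [4]. Theorem 2 reduces the data to three images for finite-dimensional families. Theorem 3, our strongest result, reduces the data to one image for an infinite-dimensional class. It does so by engineering the potential, a direction suggested in [2]. We know of no earlier theorem that recovers a general state of this nonlinear equation from finitely many images.

## 2. Background

### *2.1 Mean field description*

We set $\hbar=m=1$ and $\mathbf r=(x,y)$, and normalize $\|\psi\|_2=1$. The GPE is

$$i\partial_t\psi=-\tfrac12\Delta\psi+V\psi+g|\psi|^2\psi,\qquad \psi(0)=\psi_0,\qquad g\ge0. \tag{1}$$

The density is $\rho=|\psi|^2$ and the current is $\mathbf j=\operatorname{Im}(\bar\psi\nabla\psi)$. States belong to the domain $\Sigma$ of the 2D harmonic oscillator, with norm

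$$\|f\|_\Sigma=\|f\|_{H^2}+\big\||\mathbf r|^2f\big\|_2 .$$

This norm also controls $\||\mathbf r|\nabla f\|_2$. Write $\langle\mathbf r\rangle=(1+|\mathbf r|^2)^{1/2}$. We call $f$ *localized* if $e^{a\langle\mathbf r\rangle}f\in H^2$ for some $a>0$. Neither condition restricts the number, positions or charges of the vortices.

We use two standard facts. For $V=0$ or $V=\omega^2x^2/2$, data in $\Sigma$ give a unique solution in $C(\mathbb R;\Sigma)$, and Schwartz data give Schwartz solutions [14]. For $V=0$, Eq. 1 is globally well posed in $H^1$ and conserves mass and energy [15].

### *2.2 Time of Flight measurement*

A TOF image is $|\psi(T)|^2$ after evolution with $V=0$. Let $U(t)=e^{it\Delta/2}$ and $\hat f(\xi)=(2\pi)^{-1}\int e^{-i\xi\cdot\mathbf r}f\,d\mathbf r$. Without interactions, the image is given by the Fresnel formula

$$T\,|U(T)f|(T\xi)=\big|\big(e^{i|\mathbf r|^2/2T}f\big)^{\wedge}(\xi)\big|. \tag{2}$$

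With interactions there is no such formula.

In the augmented TOF, we take $V=\omega^2x^2/2$ for a time $T_1$ and then $V=0$ for a time $T_2$. We denote the resulting image by $\rho_{T_1,T_2}$. Throughout, $T_1>0$ and $\sin\omega T_1\ne0$. This includes the choice $\omega T_1=\pi/2$ recommended in [2].

### *2.3 Phase Retrieval*

A global phase is unobservable, so we measure errors by

$$d(\psi,\varphi)=\min_{\gamma\in\mathbb R}\|\psi-e^{i\gamma}\varphi\|_2 .$$

Phase retrieval from linear measurements is never uniformly stable on the whole of an infinite-dimensional Hilbert space [16]. Our stability estimates therefore hold on finite-dimensional spaces or on bounded subsets of $\Sigma$.

## 3. Method

### *3.1 Augmented TOF*

When a potential $V$ is switched off, the third time derivative of the density jumps. We show in Supp. A that the value before the switch minus the value after it is

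$$[\partial_t^3\rho]=3\nabla\cdot(\partial_t\rho\,\nabla V)-2\sum_{a,b}\partial_a\big(j_b\,\partial_a\partial_bV\big). \tag{3}$$

The interaction cancels exactly. For an isotropic harmonic trap, the last term is proportional to $\nabla\cdot\mathbf j=-\partial_t\rho$ and carries no new information. For a one-axis trap, it isolates $\partial_xj_x$. This is a nonlinear, time-domain counterpart of the cylindrical-lens idea of [6].

**Theorem 1.** *Let $g\ge0$, and let $\rho(t)$ be the density during an augmented TOF. For every $\psi_0\in\Sigma$, the following identities hold at $t=T_1$ in the sense of distributions:*

$$\partial_xj_x=\tfrac32\,\partial_x(x\,\partial_t\rho)-\frac{[\partial_t^3\rho]}{2\omega^2},\qquad \partial_yj_y=-\partial_t\rho-\partial_xj_x. \tag{4}$$

*They determine $\mathbf j(T_1)$. If two localized initial states give the same density on an open time interval containing $T_1$, however short, then they agree up to a global phase.*

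### *3.2 Three Images*

Finite differences can replace the derivatives in Eq. 4. We take one image at the second release, one after a short free flight, and one after the same extra time in the partial trap.

**Theorem 2.** *Let $g\ge0$, and let $E$ be a finite-dimensional complex vector space of localized functions. There are $\tau_0,C>0$, depending on $E,g,\omega,T_1$, such that for all $0<\tau<\tau_0$ and all normalized $\psi_0,\varphi_0\in E$,*

$$d(\psi_0,\varphi_0)\le \frac{C}{\tau^3}\sum_{(s,t)}\big\|\rho^{\psi}_{s,t}-\rho^{\varphi}_{s,t}\big\|_1, \tag{5}$$

*where $(s,t)$ runs over $(T_1,0)$, $(T_1,\tau)$ and $(T_1+\tau,0)$.*

The proof is in Supp. B. The number of images does not depend on the dimension of $E$. For example, $E$ may be spanned by any finite set of Hermite-Gauss modes. It may also be spanned by the two opposite vortices on each site of a finite array, which is the type of family simulated in [2].

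### *3.3 A Single Image*

Images taken in separate runs require a reproducible state. To avoid this, we multiply the state by a fixed phase $e^{i\theta}$, release it, and record one image. Thus $u$ solves Eq. 1 with $V=0$ and $u(0)=e^{i\theta}\psi_0$, and the data are

$$I=|u(T)|^2 .$$

Two standing waves with nearby wave vectors eject two overlapping copies of the cloud, which interfere. This is the double-frequency grating interferometer of Wyant [17], and related modulations are used for linear phase retrieval in [18]. We superpose such pairs at higher and higher wave numbers. The faster copies leave the cloud so quickly that interactions barely affect them. The difficulty is to keep them above the nonlinear background while keeping the energy finite.

Let $N$ run over $16,32,64,\dots$, and let

$$\Lambda_N=N^{-1}\mathbb Z^2\cap[-N,N)^2 .$$

Number the $12N^4$ pairs $(\kappa,l)\in\Lambda_N\times\{0,1,2\}$ by $n=0,\dots,12N^4-1$, and put

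$$k=k_{N,\kappa,l}=N^{14}+nN^9 .$$

For any fixed $\varepsilon>0$, the grating is

$$\theta(\mathbf r)=\varepsilon\sum_N N^{-26}\sum_{\kappa,l}\Big[\cos kx+\cos\big(kx+\kappa\cdot\mathbf r+\tfrac{2\pi l}{3}\big)\Big]. \tag{6}$$

It does not depend on the state, on $g$ or on $T$. Both $\theta$ and $\nabla\theta$ are uniformly $O(\varepsilon)$, so the imprint can be arbitrarily weak and the imprinted state has finite energy.

### *3.4 Reconstruction*

Put $\zeta=e^{2\pi i/3}$ and $\mathbf e_x=(1,0)$, and define

$$h=e^{i\theta+i|\mathbf r|^2/2T}\psi_0 .$$

The prefactor is known, so recovering $h$ is the same as recovering $\psi_0$.

**Theorem 3.** *Fix $T,\varepsilon,M,g_*>0$. There is a constant $C$ such that the following hold for all normalized states with $\|\psi_0\|_\Sigma\le M$ and all $g\in[0,g_*]$.*

*(a) For every $N$ and every $\kappa\in\Lambda_N$,*

$$\hat h(\eta)\,\overline{\hat h(\eta-\kappa)}=\frac{4T^2N^{52}}{3\varepsilon^2}\sum_{l=0}^2\zeta^l\,I\big(T(k_{N,\kappa,l}\,\mathbf e_x+\eta)\big)+\mathcal E(\eta), \tag{7}$$

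*where $\int_{|\eta|\le N}|\mathcal E|\,d\eta\le CN^{-2}$.*

*(b) If two such states $\psi_0,\varphi_0$ give images $I,\tilde I$, possibly with different values of $g$, then*

$$d(\psi_0,\varphi_0)\le C\,\big\|\sqrt I-\sqrt{\tilde I}\big\|_2^{1/26}. \tag{8}$$

*(c) If only the levels $N\le N_0$ are kept in Eq. 6, then (a) holds for those levels, and (b) holds with $C/N_0$ added to the right side.*

*In particular, with the full grating, one image determines every state in $\Sigma$ up to a global phase, for every $g\ge0$ and every $T>0$.*

The proof is in Supps. C and D. Equation 7 is linear in the image and does not contain $g$. As $N\to\infty$, it gives the momentum-space density matrix of $h$ for a dense set of shears $\kappa$. Any nonzero column of that matrix is a multiple of $\hat h$. No iteration, support constraint or numerical propagation is involved.

## 4. Discussion and Outlook

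The augmented TOF was introduced to tell a vortex from its mirror image. Our results show that it separates all localized states, at every repulsive interaction strength. With an engineered imprint, a single destructive image contains the entire wavefunction. Within the GPE model, this also covers states that differ from run to run, such as turbulent ones.

The results have limits. Theorems 1 and 2 use a harmonic partial trap and short free flights, and the constants in Theorem 2 come from a compactness argument. They do not show that the particular pair of images used in [2] always suffices, or that a Fienup-type iteration converges.

Theorem 3 assumes an instantaneous imprint, and it takes the 2D GPE to hold at all wave numbers in the grating. Its diffraction orders are extremely weak and fast, because the powers of $N$ were chosen for a short proof. It establishes what one image can determine, but Eq. 6 is not a design for a present experiment. Natural next steps are to find the best exponent in Eq. 8 and to treat simpler masks, such as random diffusers.

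## Supplementary material A – Proof of Theorem 1

**The jump.** Let $V$ be $0$ or $\omega^2x^2/2$. For a real $\chi\in C_c^\infty$, put $m(t)=\int\chi\rho$. Subscripts $a,b$ on $\chi$ and $V$ denote derivatives, and repeated indices are summed. The mass and momentum balance laws give

$$m'=\int\mathbf j\cdot\nabla\chi,\qquad m''=B(\psi)-\int\rho\,\nabla\chi\cdot\nabla V, \tag{A1}$$

where

$$B(\psi)=\int\Big[\chi_{ab}\operatorname{Re}(\partial_a\bar\psi\,\partial_b\psi)-\tfrac14\rho\,\Delta^2\chi+\tfrac g2\rho^2\Delta\chi\Big].$$

After an integration by parts, the differential of $B$ is

$$B'(\psi)[f]=2\operatorname{Re}\int\bar f\Big[-\partial_a(\chi_{ab}\partial_b\psi)-\tfrac14\psi\,\Delta^2\chi+g\rho\psi\,\Delta\chi\Big].$$

For $\psi\in H^2$ this is bounded in $f\in L^2$. The solution is continuous in $H^2$ and $C^1$ in $L^2$. Hence $m$ is $C^3$, with

$$m'''=B'(\psi)\big[\tfrac i2\Delta\psi-ig\rho\psi\big]+B'(\psi)[-iV\psi]-\int\mathbf j\cdot\nabla(\nabla\chi\cdot\nabla V). \tag{A2}$$

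The right side is a continuous real polynomial in $\psi\in\Sigma$. Its first term does not involve $V$. Its second term equals

$$\frac{d}{ds}B(e^{-isV}\psi)\Big|_{s=0}=-2\int\chi_{ab}V_aj_b .$$

The $V$-dependent part of $m'''$ is therefore

$$-3\int\mathbf j\cdot\nabla(\nabla\chi\cdot\nabla V)+2\int\chi_aV_{ab}\,j_b. \tag{A3}$$

The state is continuous in $\Sigma$ across $T_1$, so Eq. A3 is the jump of $m'''$. By the continuity equation, this is the weak form of Eq. 3. Setting $V=\omega^2x^2/2$ gives Eq. 4.

The current is integrable, and an integrable function on $\mathbb R^2$ whose $x$ derivative vanishes is zero. The same holds for $y$. Thus $\partial_xj_x$ and $\partial_yj_y$ determine $\mathbf j$.

**Analyticity.** Let $\Phi(\psi_0)=\psi(T_1)$. The space $\Sigma$ is an algebra, and the linear propagator is a strongly continuous group on it. Duhamel's equation is therefore a real polynomial equation in $C([0,t];\Sigma)$ for any $t>0$. Its linearization is the identity plus a Volterra operator, which is invertible. By the analytic implicit function theorem, the solution depends real-analytically on its data. In particular, $\Phi$ is real-analytic on $\Sigma$. Both $\Phi$ and $\Phi'(\psi_0)$ are injective, by uniqueness backward in time.

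The next lemma is a form of the known smoothing of exponentially decaying data [19].

**Lemma 1.** *If $\psi_0$ and $\sigma_0$ are localized, then $\Phi(\psi_0)$ and $\Phi'(\psi_0)\sigma_0$ are real-analytic functions of $\mathbf r$.*

*Proof.* For $\mathbf v\in\mathbb R^2$, let

$$\mathbf q(t)=(v_x\omega^{-1}\sin\omega t,\ v_yt),\qquad \mathbf p=\dot{\mathbf q}.$$

Substitution shows that if $\psi$ solves Eq. 1 in the partial trap, then so does $e^{i\mathbf p\cdot(\mathbf r-\mathbf q/2)}\psi(t,\mathbf r-\mathbf q)$. With $\mathbf q$ and $\mathbf p$ evaluated at $T_1$, this gives

$$\Phi(f)(\mathbf r_0-\mathbf q)=e^{-i\mathbf p\cdot(\mathbf r_0-\mathbf q/2)}\,\Phi(e^{i\mathbf v\cdot\mathbf r}f)(\mathbf r_0).$$

Take $f=\psi_0+s\sigma_0$ with $s$ real. By exponential decay, $e^{i\mathbf v\cdot\mathbf r}f$ is an analytic $\Sigma$-valued function of $(\mathbf v,s)$ near zero. Evaluation at $\mathbf r_0$ is bounded on $\Sigma$, so the right side is analytic in $(\mathbf v,s)$. The linear map $\mathbf v\mapsto\mathbf q$ is invertible because $\sin\omega T_1\neq0$. The value and the $s$ derivative at $s=0$ give the two claims. ∎

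**Uniqueness.** Let $\Psi=\Phi(\psi_0)$ and $\tilde\Psi=\Phi(\varphi_0)$ come from localized states with the same density near $T_1$. By Eq. 4 their currents agree. Since

$$\bar\Psi\nabla\Psi=\tfrac12\nabla\rho+i\mathbf j, \tag{A4}$$

we have $\nabla\Psi/\Psi=\nabla\tilde\Psi/\tilde\Psi$ on any disc where $\rho>0$. Hence $\tilde\Psi=e^{i\gamma}\Psi$ on that disc, and by Lemma 1 on the whole plane. Injectivity of $\Phi$ gives $\varphi_0=e^{i\gamma}\psi_0$. ∎

## Supplementary material B – Proof of Theorem 2

Let $P$ be the unit sphere of $E$ modulo phase. It is a compact manifold, and $d$ is comparable to its Riemannian distance. Each test function $\chi$ defines three functions on $P$, all linear in the images:

$$X_\chi=\int\chi\,\rho_{T_1,0},\qquad Y^\tau_\chi=\frac1\tau\int\chi\,(\rho_{T_1,\tau}-\rho_{T_1,0}),$$

$$Z^\tau_\chi=\frac6{\tau^3}\Big[\int\chi\,(\rho_{T_1+\tau,0}-\rho_{T_1,\tau})+\frac{\omega^2\tau^2}2\int x\,\partial_x\chi\;\rho_{T_1,0}\Big].$$

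Apply Taylor's formula with integral remainder, using Eq. A1. Then $Y^\tau_\chi$ is an average over $[T_1,T_1+\tau]$ of $m'$ for free flight. Likewise, $Z^\tau_\chi$ is a weighted average of the difference between $m'''$ with and without the partial trap.

These integrands are continuous polynomials in the solutions. The solutions and their derivatives with respect to $\psi_0$ are jointly continuous in time and in $\psi_0$. By Eq. A3, as $\tau\to0$ we therefore have convergence in $C^1(P)$:

$$Y^\tau_\chi\to Y_\chi=\int\mathbf j\cdot\nabla\chi,\qquad Z^\tau_\chi\to Z_\chi=-3\omega^2Y_{x\partial_x\chi}+2\omega^2\int j_x\,\partial_x\chi ,$$

with $\mathbf j$ evaluated at $T_1$.

The functions $X_\chi,Y_\chi,Z_\chi$ determine $\rho$, $\partial_xj_x$ and $\partial_yj_y$. By Supp. A, they separate the points of $P$.

They also separate tangent vectors. Suppose that all their differentials vanish at $\psi_0$ in a direction $\sigma_0\in E$. Put $\Psi=\Phi(\psi_0)$ and $\sigma=\Phi'(\psi_0)\sigma_0$. The first variations of $\rho$ and $\mathbf j$ then vanish, so Eq. A4 gives

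$$\operatorname{Re}(\bar\Psi\sigma)=0,\qquad \bar\sigma\nabla\Psi+\bar\Psi\nabla\sigma=0 .$$

On a disc where $\Psi\ne0$, the first equation says that $\sigma=i\alpha\Psi$ with $\alpha$ real. The second says that $\alpha$ is constant there. By Lemma 1, $\sigma=i\alpha\Psi$ everywhere with this constant. Since $i\alpha\Psi=\Phi'(\psi_0)(i\alpha\psi_0)$, we get $\sigma_0=i\alpha\psi_0$. This is the zero tangent vector of $P$.

By compactness of the unit tangent bundle, finitely many of these functions form an immersion of $P$. An immersion separates all pairs in some neighborhood of the diagonal of $P\times P$. Finitely many more functions separate the remaining compact set of pairs. Together they give an embedding $G:P\to\mathbb R^p$, so

$$|G(\psi_0)-G(\varphi_0)|\ge c\,d(\psi_0,\varphi_0)\quad\text{for some }c>0 .$$

Let $G^\tau$ be the same list with $Y^\tau,Z^\tau$ in place of $Y,Z$. For small $\tau$, the Lipschitz constant of $G^\tau-G$ is below $c/2$. Hence

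$$d(\psi_0,\varphi_0)\le\frac2c\,|G^\tau(\psi_0)-G^\tau(\varphi_0)| .$$

For $\tau\le1$, the definitions of $X_\chi,Y^\tau_\chi,Z^\tau_\chi$ bound this by the right side of Eq. 5. ∎

## Supplementary material C – The Nonlinear Background

The interaction term is smoother than the initial state, an effect found for this equation by Bourgain [20]. We prove the weighted form that we need.

**Lemma 2.** *Let $u$ solve Eq. 1 with $V=0$, $0\le g\le g_*$ and*

$$\|u_0\|_{H^{3/2}}+\big\||\mathbf r|^2u_0\big\|_2\le M_1 .$$

*Then $u(T)=U(T)(u_0+D)$ with $\|D\|_\Sigma\le C(M_1,g_*,T)$.*

*Proof.* It suffices to treat Schwartz data. The general case follows by approximation, continuity of the flow in $H^1$, and weak compactness in $\Sigma$. With $F=|u|^2u$, we have

$$D=-ig\int_0^TU(-t)F\,dt .$$

All time norms below are over $[0,T]$.

*Regularity.* Conservation of mass and energy bounds $\|u\|_{H^1}$. Hence it bounds $\|F\|_{W^{1,4/3}}\lesssim\|u\|_8^2\|u\|_{H^1}$. The Strichartz estimate [15] reads

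$$\|u\|_{L^4_tW^{1,4}}\lesssim\|u_0\|_{H^1}+g\|F\|_{L^{4/3}_tW^{1,4/3}}.$$

Since $W^{1,4}\subset L^\infty$, it follows that $\int\|u\|_\infty^2dt\le C$. The product estimate $\|F\|_{H^{3/2}}\lesssim\|u\|_\infty^2\|u\|_{H^{3/2}}$ and Gronwall's inequality then give

$$\sup_t\big(\|u\|_{H^{3/2}}+\|F\|_{H^{3/2}}\big)\le C. \tag{C1}$$

By Sobolev embedding, $u$ is bounded in $C^{0,1/2}$ and $\nabla u$ is bounded in $L^4$.

*Moments.* Let $w=U(-t)u$ and $v=e^{-i|\mathbf r|^2/2t}u$. We use the identity

$$U(t)\,\mathbf r\,U(-t)=\mathbf r+it\nabla=it\,e^{i|\mathbf r|^2/2t}\,\nabla\, e^{-i|\mathbf r|^2/2t}$$

and the inequality $\|\nabla v\|_4^2\lesssim\|v\|_\infty\|\Delta v\|_2$. They give

$$\big\||\mathbf r|^2U(-t)F\big\|_2=t^2\big\|\Delta(|v|^2v)\big\|_2\lesssim t^2\|v\|_\infty^2\|\Delta v\|_2=\|u\|_\infty^2\big\||\mathbf r|^2w\big\|_2 .$$

Gronwall's inequality bounds $\||\mathbf r|^2w\|_2$, and therefore $\||\mathbf r|^2D\|_2$. It also follows that

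$$\|\mathbf ru\|_2\le\|\mathbf rw\|_2+t\|\nabla u\|_2\le C .$$

*Pointwise decay.* Suppose $|u(t,\mathbf r_0)|=\mu$ with $|\mathbf r_0|\ge2$. By the Hölder bound, $|u|\ge\mu/2$ on a disc of radius $c\mu^2\le1$ about $\mathbf r_0$. The bound on $\|\mathbf ru\|_2$ then forces $\mu^6|\mathbf r_0|^2\le C$. Thus

$$|u|^2\le C\langle\mathbf r\rangle^{-2/3}. \tag{C2}$$

*Two derivatives.* The local smoothing estimate [21] states that

$$\sup_x\iint\big||\partial_x|^{1/2}U(t)f\big|^2dy\,dt\lesssim\|f\|_2^2,$$

and likewise with $x$ and $y$ exchanged. Split $\hat f$ into the regions $|\xi_x|\ge|\xi_y|$ and $|\xi_x|<|\xi_y|$. Since $\langle x\rangle^{-4/3}$ is integrable on the line, we obtain

$$\big\|\langle\mathbf r\rangle^{-2/3}\nabla^2U(t)f\big\|_{L^2_{t,\mathbf r}}\lesssim\|f\|_{H^{3/2}},$$

where $\nabla^2$ is the Hessian. Duhamel's formula, Minkowski's inequality and Eq. C1 give

$$\big\|\langle\mathbf r\rangle^{-2/3}\nabla^2u\big\|_{L^2_{t,\mathbf r}}\le C .$$

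Finally, $|\nabla^2F|\lesssim|u|^2|\nabla^2u|+|u||\nabla u|^2$. The first term is bounded in $L^2_{t,\mathbf r}$ by Eq. C2 and the last estimate. The second is bounded in $L^2_{\mathbf r}$ by $\|u\|_\infty\|\nabla u\|_4^2$. Hence $\int\|F\|_{H^2}dt\le C$, which bounds $\|D\|_{H^2}$. ∎

## Supplementary material D – Proof of Theorem 3

Constants depend only on $T,\varepsilon,M,g_*$. Every estimate also holds, with the same constants, for a truncated grating at the levels it contains.

**Step 1: removing the interaction.** Write Eq. 6 as $\theta=\sum_{\mathbf q}c_{\mathbf q}e^{i\mathbf q\cdot\mathbf r}$, with repeated wave vectors listed separately. Level $N$ has $48N^4$ terms. They satisfy $|c_{\mathbf q}|=\varepsilon N^{-26}/2$ and $N^{14}/2\le|q_x|\le|\mathbf q|\le3N^{14}$. Therefore

$$\sum_{\mathbf q}|c_{\mathbf q}|\,|\mathbf q|^{3/2}\lesssim\varepsilon\sum_NN^{4-26+21}\lesssim\varepsilon. \tag{D1}$$

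In particular, $\theta$ and $\nabla\theta$ are bounded.

For $u_0=e^{i\theta}\psi_0$ we have $\nabla u_0=e^{i\theta}(\nabla\psi_0+i\psi_0\nabla\theta)$. Multiplication by the Lipschitz function $e^{i\theta}$ is bounded on $H^{1/2}$. Also,

$$\|e^{i\mathbf q\cdot\mathbf r}\psi_0\|_{H^{1/2}}\lesssim|\mathbf q|^{1/2}\|\psi_0\|_{H^{1/2}},$$

so Eq. D1 bounds $\psi_0\nabla\theta$ in $H^{1/2}$. Thus $\|u_0\|_{H^{3/2}}\le C$, and Lemma 2 applies.

Multiplication by $e^{i|\mathbf r|^2/2T}$ is bounded on $\Sigma$. Put $D_T=e^{i|\mathbf r|^2/2T}D$. Equation 2 gives

$$T\sqrt{I(T\xi)}=\big|\hat h(\xi)+\hat D_T(\xi)\big|,\qquad\big\||\xi|^2\hat D_T\big\|_2\le C. \tag{D2}$$

Moreover, $h=e^{i\theta}f$ with $\|f\|_\Sigma\le C$. Consequently

$$\|h\|_{H^1}+\|\hat h\|_{H^2}+\|\hat h\|_\infty\le C. \tag{D3}$$

**Step 2: one diffraction order.** We have

$$\partial_xh=e^{i\theta}\partial_xf-\sum_{\mathbf q} q_xc_{\mathbf q}e^{i\mathbf q\cdot\mathbf r}h,$$

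where the series converges in $L^2$. Differentiating once more in the sense of distributions gives

$$\partial_x^2h=-i\sum_{\mathbf q}q_x^2c_{\mathbf q}e^{i\mathbf q\cdot\mathbf r}h+R,\qquad R=\partial_x(e^{i\theta}\partial_xf)+i\,\partial_x\theta\,\partial_xh .$$

Here $\|R\|_2\le C$. In Fourier variables,

$$\xi_x^2\,\hat h(\xi)=i\sum_{\mathbf q}c_{\mathbf q}\,q_x^2\,\hat h(\xi-\mathbf q)-\hat R(\xi). \tag{D4}$$

Fix $(N,\kappa,l)$, and consider the window

$$W=\{k\mathbf e_x+\eta:\ |\eta|\le N\}.$$

Different labels give disjoint windows. Two terms of the sum belong to this window. They have $\mathbf q=k\mathbf e_x$ and $\mathbf q=k\mathbf e_x+\kappa$, with coefficients $\varepsilon N^{-26}/2$ and $\zeta^l\varepsilon N^{-26}/2$.

Let $\mathbf q$ be any other wave vector, and let $N'$ be its level.

- If $q_x<0$, its distance from $W$ is at least $N'^{14}/2$.
- If $q_x>0$ and $N'=N$, the distance is at least $N^9-2N$.
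- If $q_x>0$ and $N'\ne N$, the distance is at least $\max(N,N')^{14}/4$.

In each case the distance is at least $N'^9/2\ge|\mathbf q|^{1/2}$. Hence

$$\|\hat h(\cdot-\mathbf q)\|_{L^2(W)}\le|\mathbf q|^{-1/2}\|\nabla h\|_2 .$$

By Eq. D1, all these other terms together contribute at most $C$ to Eq. D4 in $L^2(W)$.

Now divide Eq. D4 by $\xi_x^2$. On $W$ we have $\xi_x^2\ge N^{28}/4$. For the two main terms, $q_x^2/\xi_x^2=1+O(N^{-13})$. Therefore, in $L^2(|\eta|\le N)$,

$$\hat h(k\mathbf e_x+\eta)=\frac{i\varepsilon}{2N^{26}}\big[\hat h(\eta)+\zeta^l\hat h(\eta-\kappa)\big]+O(N^{-28}).$$

By Eq. D2, $\hat D_T$ is also $O(N^{-28})$ in $L^2(W)$. Define the measured and ideal amplitudes

$$S_{\kappa,l}(\eta)=\frac{2TN^{26}}{\varepsilon}\sqrt{I\big(T(k\mathbf e_x+\eta)\big)},\qquad A_{\kappa,l}(\eta)=\big|\hat h(\eta)+\zeta^l\hat h(\eta-\kappa)\big| .$$

We have shown that

$$\|S_{\kappa,l}-A_{\kappa,l}\|_{L^2(|\eta|\le N)}\le CN^{-2}. \tag{D5}$$

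Expanding the squares gives

$$\tfrac13\sum_{l=0}^2\zeta^lA_{\kappa,l}(\eta)^2=\hat h(\eta)\overline{\hat h(\eta-\kappa)}. \tag{D6}$$

Since $\|A_{\kappa,l}\|_2\le2$, Eq. D5 and the Cauchy-Schwarz inequality give $\|S_{\kappa,l}^2-A_{\kappa,l}^2\|_{L^1(|\eta|\le N)}\le CN^{-2}$. This proves (a).

**Step 3: stability.** Let $b$ be the function that corresponds to $\varphi_0$ as $h$ corresponds to $\psi_0$. Put $\delta=\|\sqrt I-\sqrt{\tilde I}\|_2$ and

$$\Gamma(\eta,\kappa)=\hat h(\eta)\overline{\hat h(\eta-\kappa)}-\hat b(\eta)\overline{\hat b(\eta-\kappa)} .$$

Both states are normalized, so

$$\|\Gamma\|^2_{L^2(\mathbb R^4)}=2-2|\langle h,b\rangle|^2\ge2-2|\langle h,b\rangle|=d(\psi_0,\varphi_0)^2 .$$

We bound $\|\Gamma\|^2$ in three parts.

*Tails.* If $|\eta|>N$ or $\kappa\notin[-N,N)^2$, then $|\eta|$ or $|\eta-\kappa|$ is at least $N/2$. By the $H^1$ bound in Eq. D3, this region contributes at most $CN^{-2}$.

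*Rounding the shear.* In the remaining region, write $\kappa=\kappa_0+z$ with $\kappa_0\in\Lambda_N$ and $z\in[0,1/N)^2$. Sobolev's inequality on unit squares gives

$$\sum_{\kappa_0}|\hat h(\eta+\kappa_0)|^2\lesssim N^2\|\hat h\|_{H^2}^2$$

uniformly in $\eta$. After shifting $\eta$ by $\kappa_0$, the squared error made by replacing $\kappa$ with $\kappa_0$ in the $h$ term is at most

$$\int dz\int d\eta\,\sum_{\kappa_0}|\hat h(\eta+\kappa_0)|^2\,\big|\hat h(\eta-z)-\hat h(\eta)\big|^2\le CN^2\int|z|^2\,\|\nabla\hat h\|_2^2\,dz\le CN^{-2}.$$

The same bound holds for $b$.

*Measured shears.* Let $\delta_{\kappa,l}$ be the $L^2$ norm of $\sqrt I-\sqrt{\tilde I}$ on the dilated window $TW$. The windows are disjoint, so $\sum_{\kappa,l}\delta_{\kappa,l}^2\le\delta^2$. By Eq. D5, the ideal amplitudes of the two states differ in $L^2(|\eta|\le N)$ by at most $C(N^{-2}+N^{26}\delta_{\kappa,l})$. These amplitudes are bounded by Eq. D3, so their squares obey the same estimate. Using Eq. D6 and $|\Lambda_N|=4N^4$, we get

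$$N^{-2}\sum_{\kappa_0\in\Lambda_N}\|\Gamma(\cdot,\kappa_0)\|^2_{L^2(|\eta|\le N)}\le C\big(N^{-2}+N^{50}\delta^2\big).$$

Adding the three parts yields, for every level $N$ present in the grating,

$$d(\psi_0,\varphi_0)\le C\big(N^{-1}+N^{25}\delta\big).$$

If $\delta>16^{-26}$, Eq. 8 is trivial because $d\le\sqrt2$. If $0<\delta\le16^{-26}$, choose the largest available level with $N\le\delta^{-1/26}$. If $\delta=0$, let $N\to\infty$, or take $N=N_0$ for a truncated grating. This proves (b) and (c). Any two states in $\Sigma$ obey a common bound $M$, so the final uniqueness statement follows from (b). ∎
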